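\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\def\lotimes{\otimes^\mathrm{L}}
\def\A{\mathscr{A}}
\def\C{\mathscr{C}}
\def\D{\mathscr{D}}
\def\cH{\mathscr{H}}
\def\K{\mathscr{K}}
\def\cL{\mathscr{L}}
\def\cP{\mathscr{P}}
\def\R{\mathscr{R}}
\def\T{\mathscr{T}}
\def\W{\mathscr{W}}
\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\op{\mathrm{op}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
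\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Morita theorem for hereditary Calabi-Yau categories without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\T$ be a $d$-Calabi-Yau triangulated category with a $d$-cluster tilting object $T$ such that $H=\End_\T(T\oplus\cdots\oplus T[-(d-2)])$ is hereditary. We prove that if $H$ is wild and the base field is algebraically closed, then $\T$ is triangle equivalent to $\D^b(\md H)/\tau^{-1/(d-1)}[1]$. No enhancement of $\T$ is assumed. This removes the algebraicity hypothesis from the theorems of Keller--Reiten, Keller--Murfet--Van den Bergh and Hanihara in wild type. The hypothesis cannot be removed in general: in characteristic $2$ the cluster category of the Kronecker quiver carries infinitely many inequivalent triangulations. For algebraic categories we extend Hanihara's theorem to Dynkin type. We also show that for $d\geq3$ the last summand can be omitted when testing whether $H$ is hereditary.
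\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A triangulated category over a field $k$ is \emph{$d$-Calabi-Yau} ($d$-CY) if $[d]$ is a Serre functor. Those with a $d$-cluster tilting object are central in the categorification of cluster algebras, the basic examples being the cluster categories $\D^b(\md H)/\tau^{-1}[d-1]$ of hereditary algebras \cite{BMRRT,Ke05}. In this paper triangulated categories with cluster tilting objects are $\Hom$-finite and idempotent complete, all functors are $k$-linear, and \emph{algebraic} means having a dg enhancement over $k$.

A Morita-type theorem recognizes such a category from a cluster tilting object. The first ones are due to Keller--Reiten \cite{KR} and Keller--Murfet--Van den Bergh \cite{KMV}. Outside Dynkin type, both are contained in the following result of Hanihara.

\begin{Thm}[{\cite[1.2]{Ha1}}]\label{known}
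Let $d\geq2$ and let $\T$ be an algebraic $d$-CY triangulated category with a $d$-cluster tilting object $T$. Suppose that $H=\End_\T(T\oplus\cdots\oplus T[-(d-2)])$ is hereditary, that all its connected components are representation-infinite, and that $H/J_H$ is separable over $k$. Then $\T\simeq\D^b(\md H)/\tau^{-1/(d-1)}[1]$ for a $(d-1)$-st root of the AR translation.
\end{Thm}

More general structure theorems have since been proved by Keller--Liu \cite{KL} and Tomonaga \cite{To}, and orbit categories by roots of $\tau$ are studied further in \cite{Ha2}. Like \ref{known}, these works start from a dg category. We ask whether the triangulated category alone suffices. Our main result says that it does in wild type.

\begin{Thm}[=\ref{wild}, \ref{alg}]\label{main}
Let $d\geq2$ and let $\T$ be a $d$-CY triangulated category with a $d$-cluster tilting object $T$ such that $H=\End_\T(T\oplus\cdots\oplus T[-(d-2)])$ is hereditary. Assume one of the following.
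\begin{enumerate}
\item[(a)] $k$ is algebraically closed and every connected component of $H$ is wild.
\item[(b)] $\T$ is algebraic and $H/J_H$ is separable over $k$.
\end{enumerate}
Then there are a two-sided tilting complex $V$ over $H$, such that $\tau^{-1/(d-1)}:=-\lotimes_HV$ is a $(d-1)$-st root of $\tau^{-1}$, and a triangle equivalence
\[ \T\simeq\D^b(\md H)/\tau^{-1/(d-1)}[1]. \]
\end{Thm}

In case (a) the existence of an enhancement is part of the conclusion. For instance, a $2$-CY triangulated category over an algebraically closed field is the cluster category of a connected wild acyclic quiver $Q$ as soon as it has a cluster tilting object with endomorphism algebra $kQ$; see \ref{cor}. Case (b) adds the Dynkin type to \ref{known}. It is the easier part, and its proof rests on the dg results of \cite{Ha1}.

One would like to drop the alternative (a) or (b) altogether, at least over algebraically closed fields. This is impossible, already for $d=2$ and tame $H$.

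\begin{Thm}[=\ref{exotic}]\label{iexotic}
Let $k$ be algebraically closed of characteristic $2$. The cluster category of the Kronecker quiver, with its usual suspension, carries $2^{|k|}$ pairwise inequivalent triangulations, each satisfying the octahedral axiom. All of them are $2$-CY and have a cluster tilting object whose endomorphism algebra is the Kronecker algebra. Up to equivalence only one is algebraic.
\end{Thm}

So algebraicity is a necessary hypothesis in \ref{known} and in the theorem of Keller--Reiten. We do not know whether it is necessary in Dynkin type, or in tame type in characteristic different from $2$.

The hypothesis that $H$ is hereditary can be checked on a smaller algebra. The next result was known for $d=3,4$, and for larger $d$ when some negative extensions of $T$ vanish \cite[1.3]{Ha1}.

\begin{Prop}[=\ref{hered}, \ref{sharp}]
Let $d\geq3$. If $\End_\T(T\oplus\cdots\oplus T[-(d-3)])$ is hereditary, then so is $H$. For each $d\geq4$ this fails with $d-4$ in place of $d-3$.
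\end{Prop}

Let us outline the proof of \ref{main}(a). The category $\T$ is a square-zero extension of a hereditary abelian category $\cH$, the one appearing in Minamoto's work \cite{Mi}. This is a universal coefficient description in the manner of Bousfield \cite{Bo}. The obstructions to identifying $\T$ with the orbit category, as a category with suspension, lie in the Hochschild cohomology of the whole linear category $\cH$. In wild type the root of $\tau$ moves the slopes of regular modules. We use this to push any finite set of regular modules into a narrow range of slopes, where the obstructions vanish. A second argument of the same kind shows that the triangulation is unique.

Triangulated categories without enhancements were found in \cite{MSS,RV}. Recently Heller's description of triangulations \cite{He} has been used to produce further examples \cite{DM1,HL}, and to produce categories failing the octahedral axiom \cite{CILLSZ}. Criteria for that axiom in Heller's terms are given in \cite{HL,DM2}. As in \cite{CILLSZ}, we prove \ref{iexotic} by multiplying Heller's isomorphism by a central unit. Our units are built from the Serre trace and an arbitrary additive map $k\to k$.

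\section{Hereditaryness of the shifted sum}
Until the end of Section \ref{proof}, $\T$ is a $d$-CY triangulated category with a $d$-cluster tilting object $T$. We put
\[ X=T\oplus\cdots\oplus T[-(d-2)],\quad H=\End_\T(X),\quad F=\T(X,-)\colon\T\to\md H,\quad \D=\D^b(\md H), \]
and $P_i=F(T[-i])$ for $0\leq i\leq d-2$. Then $\Hom_H(P_i,P_j)=0$ for $i>j$, and $FA=0$ if and only if $A\in\add T[1]$. We write $D$ for the $k$-dual. The aim of this section is to weaken the assumption on $H$.

\begin{Prop}\label{hered}
Let $d\geq3$ and $Y=T\oplus\cdots\oplus T[-(d-3)]$. If $\End_\T(Y)$ is hereditary, then so is $H$.
\end{Prop}
\begin{proof}
We show that $F$ takes each sink map of $\add X$ to an injection. Sink maps at summands of $Y$ lie in $\add Y$ because $\T(T[-(d-2)],Y)=0$, so they have this property.

Let $T_a$ be an indecomposable summand of $T$. Let $T_a\to A^{(d-1)}\to\cdots\to A^{(0)}\to T_a$ be its AR $(d+2)$-angle \cite{IY}, and let $Z$ be the cone of the source map $T_a\to A^{(d-1)}$. As $\End_\T(Y)$ is hereditary, \cite[2.1]{Ha1} gives a triangle
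\[ Z\to M\xrightarrow{q}T_a[-(d-2)]\to Z[1],\qquad M=\bigoplus_{i=0}^{d-2}A^{(i)}[-(d-2-i)], \]
in which $q$ is the sink map in $\add X$. Rigidity of $T$ gives $\T(T[-i],Z)=0$ for $1\leq i\leq d-2$. So it remains to see that $\T(T,q)$ is injective.

The algebra $E=\End_\T(T)$ is hereditary, and $\T(T,Y)$ is a projective $E$-module, since it is a submodule of a projective $\End_\T(Y)$-module. We prove by induction along the acyclic quiver of $E$ that $\T(T,q)$ is bijective and $\T(T,T_a[-(d-2)])$ is projective. The summands of $A^{(0)}$ precede $T_a$, so $\T(T,M)$ is projective by induction. The module $\T(T,Z)$ is the cokernel of a left minimal map of projectives, so it has no projective summand. Hence $\T(T,Z)\to\T(T,M)$ is zero and $\T(T,q)$ is injective. It is surjective because $q$ is a sink map.
\end{proof}

\begin{Ex}\label{sharp}
Let $d\geq4$. Take an oriented cycle with arrows $a_0$ of degree $0$ and $a_1,\ldots,a_{d-2}$ of degree $-1$, and the potential $W=a_0a_1\cdots a_{d-2}$. Let $\G$ be its $(d+1)$-CY Ginzburg dg algebra \cite{Ke11}. By \cite{Guo} the cluster category of $\G$ is $d$-CY and has a $d$-cluster tilting object $T$ with $\Hom(T,T[-i])=H^{-i}\G$ for $0\leq i\leq d-2$. The generators of $\G$ other than the $a_i$ have degree at most $-(d-2)$. Thus $\End(T\oplus\cdots\oplus T[-(d-4)])$ is a path algebra. On the other hand, the path $\partial_{a_1}W$ of degree $-(d-3)$ is a vanishing composite of non-zero maps between indecomposable projective $H$-modules. So $H$ is not hereditary.
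\end{Ex}

\section{Realizing algebraic categories as orbit categories}
In this section we prove \ref{main}(b). We assume that $\T$ is algebraic, $H$ is hereditary and $H/J_H$ is separable. In Dynkin type the root of $\tau^{-1}$ need not be given by a bimodule, so we construct it as a complex.

Write $\T=\per\G$ for a derived endomorphism algebra $\G$ of $X$. The algebra $H$ has projective dimension at most $1$ as a bimodule. We use two standard consequences.
\begin{itemize}
\item The obstructions to extending $H=H^0\G$ to an $A_\infty$-morphism $H\to\G$ lie in $\HH^n(H,H^{2-n}\G)=0$, $n\geq3$. Replacing $\G$, we may assume that there is a morphism of dg algebras $H\to\G$ inducing the identity on $H^0$.
\item For $N,N'\in\D(H^\op\otimes\G)$, every morphism $N\to N'$ in $\D(\G)$ commuting with the $H$-actions lifts to $\D(H^\op\otimes\G)$. Indeed, the spectral sequence computing $\RHom_{H^e}(H,\RHom_\G(N,N'))$ has only two columns.
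\end{itemize}
We obtain a triangle functor $\pi=-\lotimes_H\G\colon\D\to\T$ which restricts to an equivalence $\proj H\simeq\add X$. Let $\nu=\tau[1]$ be the Serre functor of $\D$.

\begin{Lem}\label{pi}
\begin{enumerate}
\item For $M\in\md H$ the map $M=\Hom_\D(H,M)\to F\pi M$ is bijective.
\item For $P\in\proj H$ we have $\pi(\nu^{-1}P)[d]\simeq\pi P$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A projective resolution of $M$ gives a triangle $X_1\xrightarrow{u}X_0\to\pi M\to X_1[1]$ with $X_i\in\add X$ and $Fu$ injective. The map $F(u[1])=\T(X[-1],u)$ is also injective, since $X[-1]\in\add(X\oplus T[-(d-1)])$ and $\T(T[-(d-1)],X)=0$. So $F\pi M$ is the cokernel of $Fu$.

(2) Put $N=\pi(\nu^{-1}P)[d]$. An injective resolution of $P$ gives a triangle $X^1[d-1]\to N\to X^0[d]\xrightarrow{v[d]}X^1[d]$ with $X^i\in\add X$, where $F(v[d])$ is surjective with kernel $P$. By duality $\T(v,X)$ is injective. Hence so is $\T(v,X[1])$, as $\T(X,T[1])=0$. Thus $F(v[d-1])$ is surjective and $FN=P$.

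Take $\varphi\colon\pi P\to N$ with $F\varphi$ bijective, and let $Z$ be its cone. As in (1), $F(\varphi[1])$ is injective. So $FZ=0$ and $Z\in\add T[1]$. The map $Z[-1]\to\pi P$ is killed by $F$, hence is zero, and $N\simeq\pi P\oplus Z$. Since $\T(Z,X^0[d])=D\T(X^0,Z)=0$, the inclusion of $Z$ factors through $X^1[d-1]$. This gives a split epimorphism $X^1\to Z[1-d]$ whose composite with $v$ is zero. As $Z[1-d]\in\add X$ and $\T(v,X)$ is injective, $Z=0$.
\end{proof}

\begin{Lem}\label{V}
The object $V=P_1\oplus\cdots\oplus P_{d-2}\oplus\tau^{-1}P_0$ of $\D$ is a tilting complex with $\pi V\simeq X[-1]$, and $\pi$ induces an isomorphism $\End_\D(V)\simeq\End_\T(X[-1])=H$.
\end{Lem}
\begin{proof}
Write $\tau^{-1}P_0=M\oplus Q[1]$ with $M\in\md H$ and $Q\in\proj H$. Then $\nu Q\in\add P_0$, and so $Q\in\add P_0$. For $i>0$ we have $\Hom(P_i,Q)=0$ and $\RHom(\tau^{-1}P_0,P_i)=D\RHom(P_i,P_0[1])=0$. So $V$ has no self-extensions. It has as many non-isomorphic indecomposable summands as the hereditary algebra $H$, so it is tilting. By \ref{pi}(2), $\pi V\simeq X[-1]$.

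The functor $\pi$ is bijective on $\Hom(H,V)$, by \ref{pi}(1) and $F\pi Q[1]=0$. It is bijective on $\Hom(\tau^{-1}P_0,P_i)$ for $i>0$, both sides being zero. Finally, $\End(\tau^{-1}P_0)$ and $\End_\T(T[-(d-1)])$ have the same dimension, so injectivity suffices there. It holds on $\End(M)$ by \ref{pi}(1), and on $\End(Q[1])$. It holds on $\Ext^1(M,Q)$, as one sees by applying $\T(-,\pi Q[1])$ to the triangle in the proof of \ref{pi}(1).
\end{proof}

By \ref{V} we may regard $V$ as a two-sided tilting complex. Put $G=-\lotimes_HV$.

\begin{Thm}\label{alg}
We have $\T\simeq\D/G[1]$ as triangulated categories, and $G^{d-1}\simeq\tau^{-1}$.
\end{Thm}
\begin{proof}
Let $\Theta$ be a cofibrant bimodule resolution of $V[1]$ in degrees $\leq0$. We also write $\Theta$ for the functor $G[1]$. The isomorphism $\pi V[1]\simeq X$ commutes with the $H$-actions, so it lifts to an isomorphism $\Theta\lotimes_H\G\simeq\G$ in $\D(H^\op\otimes\G)$. This gives a natural isomorphism $\pi\Theta\simeq\pi$ and a bimodule map $\Theta\to\G$. The latter extends to a morphism of dg algebras $T_H\Theta\to\G$.

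We claim that for each $N\in\D$ the induced map
\[ c_N\colon\bigoplus_{j\in\Z}\Hom_\D(H,\Theta^jN)\to\T(X,\pi N) \]
is bijective. For an indecomposable module $M$, the complex $G^{-1}M=\RHom(V,M)$ lies in degree $1$ if $M\in\add P_0$, and in degree $0$ otherwise. So $\Theta^{-1}$ raises the degree of an indecomposable object by $1$, except that it raises the degree of shifts of summands of $P_0$ by $2$. Thus the $\Theta$-orbit of an indecomposable object contains an $N$ in $\md H$ or in $\add P_0[1]$. For such $N$ the terms with $j\neq0$ vanish, and $c_N$ is bijective by \ref{pi}(1) and $FT[1]=0$. This proves the claim.

Taking $N=H[i]$ with $i\leq0$, we see that $T_H\Theta\to\G^{\leq0}$ is a quasi-isomorphism. By \cite[3.1]{Ha1}, $T_H\Theta$ is homologically smooth and its cluster category is the triangulated hull of $\D/\Theta$. This hull is $\D/\Theta$ itself by \cite[Theorem 1]{Ke05}. By \cite[3.2, 3.3]{Ha1}, if $\per\G$ is $\Hom$-finite, a summand of $\G$ is cluster tilting and $\G^{\leq0}$ is homologically smooth, then $\per\G$ is the cluster category of $\G^{\leq0}$. Hence $\T\simeq\D/\Theta$.

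The functor $\sigma=\tau G^{d-1}$ fixes each $P_i$ up to isomorphism, so it is the twist by an automorphism of $H$. Let $p\colon\D\to\D/\Theta$ be the projection. Serre duality in $\D$ shows that $p\nu N$ represents $D\Hom(pN,-)$, naturally in $N$. As $\D/\Theta$ is $d$-CY, we get $p\nu\simeq p[d]$. Together with $pG\simeq p[-1]$ this gives $p\sigma\simeq p$. Since $p$ is fully faithful on $\proj H$, the automorphism is inner.
\end{proof}

\section{Regular modules over wild hereditary algebras}\label{reg}
In this section and the next, $k$ is algebraically closed, $H$ is hereditary with wild components, and $\T$ is \emph{not} assumed to be algebraic. We quote the following from \cite[4.1--4.10]{Ha1}, where no enhancement is used.
\begin{enumerate}
\item[(F1)] For the bimodule $U=\T(X,X[-1])$, the functor $G=-\lotimes_HU$ is an autoequivalence of $\D$ with $G^{d-1}\simeq\tau^{-1}$.
\item[(F2)] $F$ induces a bijection between the indecomposable objects not in $\add T[1]$ and the indecomposable $H$-modules.
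\item[(F3)] If $A$ has no summand in $\add T[1]$, there is a triangle $X_1\to X_0\to A\to X_1[1]$ with $X_i\in\add X$ such that $0\to FX_1\to FX_0\to FA\to0$ is exact.
\end{enumerate}
Let $\R\subset\md H$ be the category of regular modules, and let $\cP=\add\{G^jP_0\mid j\in\Z\}$. The indecomposables of $\cP$ are the preprojective modules and the preinjective modules shifted by $[-1]$. We have
\begin{equation}\label{dir}
\Hom(\R,\cP)=0,\qquad \Hom(G^iP_0,G^jP_0)=0\quad(i>j).
\end{equation}
The category $\cH=\add(\cP\cup\R)$ is the heart obtained by tilting $\md H$ at the preinjective modules. It is a hereditary abelian category, in which $\R$ is closed under quotients and extensions. A short sequence of regular modules is exact in $\cH$ if and only if it is exact in $\md H$. The functor $G$ preserves $\cP$, and hence also $\R=\{Y\in\D\mid\Hom(\cP,Y[n])=0\text{ for }n\neq0\}$. So it is an exact autoequivalence of $\cH$. Put $\Phi=G^d\simeq\tau^{-1}G$. Serre duality reads
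\begin{equation}\label{serre}
\Ext^1(\Phi Y,Y')=D\Hom(Y',GY),\qquad\Ext^1(Y',GY)=D\Hom(\Phi Y,Y').
\end{equation}
The goal of this section is the vanishing theorem \ref{HH}.

\subsection{Modules with a narrow range of slopes}
Let $Q$ be a connected wild acyclic quiver, with Euler form $\chi$ and symmetrized form $(-,-)$. We use the same letter for a module and its dimension vector. By \cite{PT,Ri} there are $\rho>1$ and strictly positive vectors $y^\pm$ with $\tau y^\pm=\rho^{\pm1}y^\pm$ that have the following properties.
\begin{itemize}
\item As $n\to\infty$, $\rho^{-n}\tau^{-n}Y$ tends to a positive multiple of $y^-$ if $Y\neq0$ is preprojective or regular, and $\rho^{-n}\tau^nY$ tends to a positive multiple of $y^+$ if $Y\neq0$ is preinjective or regular.
\item The pair $\ell^+=\chi(-,y^+)$, $\ell^-=\chi(y^-,-)$ has signs $(+,-)$, $(+,+)$, $(-,+)$ on non-zero preprojective, regular, preinjective modules respectively.
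\end{itemize}
The \emph{slope} is $\mu=\ell^-/\ell^+$. It satisfies $\mu(\tau Y)=\rho^2\mu(Y)$. For $c>0$ put $y=y^-+cy^+$. From $\chi(\beta,\gamma)=-\chi(\gamma,\tau\beta)$ we get
\begin{equation}\label{euler}
\chi(y,-)=\ell^--c\rho\,\ell^+,\qquad\chi(-,y)=c\,\ell^+-\rho\,\ell^-.
\end{equation}

\begin{Lem}\label{narrow}
Let $\eta>1$, and let $c>0$ lie outside a certain countable set. There is an open cone containing $y$ whose integral points $\alpha$ satisfy the following.
\begin{enumerate}
\item A general representation $M$ of dimension $\alpha$ is regular. Its non-zero regular submodules have slope $<c\eta$, and its non-zero regular quotients have slope $>c/\eta$.
\item For $0\neq Z$ regular, $\chi(Z,\alpha)<0$ if $\mu(Z)\geq c$, and $\chi(\alpha,Z)>0$ if $\mu(Z)\geq2\rho c$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Kac's theorem \cite{Kac}, the dimension vectors of the indecomposable modules are the positive roots. The form $\psi=-(y,-)=(\rho-1)(\ell^-+c\ell^+)$ is positive on regular modules, and on all but finitely many indecomposable preprojective and preinjective modules. Excluding countably many $c$, it vanishes on no root. Reflecting at a simple root on which $\psi$ is negative decreases the number of positive roots on which it is negative. So there is $w$ in the Weyl group such that $\psi w$ is positive on all simple roots $e_i$.

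Let $K$ be the closed convex cone spanned by the regular modules. A root $\beta$ with $\psi(\beta)>0$ has $w^{-1}\beta>0$, so $w^{-1}K$ lies in the positive orthant. Hence $\psi>0$ on $K\setminus0$, and $\mu\colon K\setminus0\to[0,\infty]$ is continuous. By \eqref{euler} and compactness, each $\alpha$ close to the ray of $y$ satisfies (2) and the following.
\begin{enumerate}
\item[(i)] $(\alpha,we_i)<0$ for all $i$.
\item[(ii)] The form $\theta=\chi(-,\alpha)-\chi(\alpha,-)$ is negative on $\{\beta\in K\setminus0\mid\mu(\beta)\geq c\eta\}$ and positive on $\{\beta\in K\setminus0\mid\mu(\beta)\leq c/\eta\}$.
\item[(iii)] $\chi(\alpha,P)<0$ and $\chi(I,\alpha)<0$ for all indecomposable preprojective $P$ and preinjective $I$.
\end{enumerate}
For (iii), note that the rays of these modules accumulate only at $y^-$ and $y^+$ respectively, and that $\chi(y,y^-)<0$ and $\chi(y^+,y)<0$.

For general $M$, every submodule $\beta$ satisfies $\chi(\beta,\alpha-\beta)\geq0$ \cite[3.3]{Sc}. An indecomposable preprojective summand $P$ would give $\chi(\alpha,P)\geq\chi(P,P)>0$, against (iii). Preinjective summands are excluded in the same way. So $M$ is regular.

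Let $\beta\subset M$ be a regular submodule with regular quotient $\gamma$. Put $a=w^{-1}\alpha$ and $b=w^{-1}\beta$. Then $b_i=t_ia_i$ with $0\leq t_i\leq1$, and Kac's identity gives
\[ (\beta,\gamma)=(b,a-b)=\sum_it_i(1-t_i)a_i\,(a,e_i)-\sum_{i\to j}a_ia_j(t_i-t_j)^2\leq0. \]
Since $\chi(\beta,\gamma)\geq0$, we get $\theta(\beta)=\chi(\beta,\gamma)-\chi(\gamma,\beta)\geq0$ and $\theta(\gamma)\leq0$. By (ii), $\beta$ and $\gamma$ satisfy the bounds in (1). For an arbitrary regular submodule $Z\neq0$, let $\beta/Z$ be the preinjective part of $M/Z$. Then $\beta$ and $M/\beta$ are regular, and $\mu(Z)\leq\mu(\beta)$. Quotients are treated dually.
\end{proof}

We return to the algebra $H$.

\begin{Lem}\label{embed}
Every object of $\cH$ is a subobject of an object of $\R$.
\end{Lem}
\begin{proof}
Using $G$, it is enough to find an exact sequence $0\to H\to M\to M'\to0$ of modules with $M,M'$ regular. We may assume that $H=kQ$ is connected. Choose $\alpha$ such that both $\alpha$ and $\alpha-H$ lie in a cone given by \ref{narrow}. The pairs $(M,\varphi\colon H\to M)$ with $M$ of dimension $\alpha$ form an affine space. The conditions ``$M$ is regular'' and ``$\varphi$ is injective with regular cokernel'' are open. Each is satisfied by some pair, so some pair satisfies both.
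\end{proof}

\begin{Prop}\label{window}
There are extension-closed additive subcategories $\R_{\geq j}\supset\R_{\geq j+1}$ and $\R_{\leq j}\subset\R_{\leq j+1}$ of $\R$, for $j\in\Z$, with the following properties.
\begin{enumerate}
\item $\Hom(\R_{\geq j+1},\R_{\leq j})=0$, and $\R_{\leq j}$ is closed under regular submodules.
\item $G\R_{\geq j}=\R_{\geq j-2}$ and $G\R_{\leq j}=\R_{\leq j-2}$.
\item Each $Y\in\R$ lies in $\R_{\geq-j}\cap\R_{\leq j}$ for $j\gg0$.
\item For all $Y\in\R$ and $j\in\Z$ there is an exact sequence $0\to L\to W\to Y\to0$ with $L\in\R_{\geq j}$ and $W\in\R_{\leq j}$.
\end{enumerate}
\end{Prop}
\begin{proof}
The functor $G$ permutes the components of $H$, and we treat each orbit separately. Suppose that an orbit has $e$ elements. It suffices to construct subcategories $\R'_{\geq j}$, $\R'_{\leq j}$ on one component, with $(G^e,2e)$ in place of $(G,2)$. Indeed, we can then let $\R_{\geq j}$ be the sum of the $G^a\R'_{\geq j+2a}$ for $0\leq a<e$, and similarly for $\R_{\leq j}$. So we assume that $H$ is connected and $G^r\simeq\tau^{-1}$, and we replace $2$ by an integer $p\geq2$.

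The functor $G$ preserves $\chi$ and the rays of $y^\pm$. So $\mu(G^{-1}Y)=\lambda\mu(Y)$ with $\lambda=\rho^{2/r}>1$. Put $\eta=\lambda^{1/2p}$ and $c_j=c\lambda^{j/p}$ for a general $c$. For $0\leq j<p$ choose $M_j\neq0$ as in \ref{narrow} for $c_j$, and extend to $j\in\Z$ by $M_{j-p}=GM_j$. On regular modules $G$ is a tensor functor, so it preserves surjections. Therefore the non-zero regular quotients of $M_i$ have slope $>c_i/\eta$ for all $i\geq0$. The image of a map between regular modules is regular, so $\Hom(M_i,M_j)=0$ for $i>j$ and $0\leq j<p$. Applying $G$, this holds for all $i>j$. Define
\[ \R_{\leq j}=\{Y\in\R\mid\Hom(M_i,Y)=0\text{ for all }i>j\},\qquad\R_{\geq j}=\{Y\in\R\mid\Hom(Y,\R_{\leq j-1})=0\}. \]
Then (1) and (2) are clear, and $M_j\in\R_{\geq j}\cap\R_{\leq j}$.

(3) The submodules and quotients of $Y$ have only finitely many dimension vectors. Comparing slopes gives $\Hom(M_i,Y)=0$ for $i\gg0$. By \ref{narrow}(2), for $n\gg0$ all non-zero regular quotients $Z$ of $Y$ satisfy $\chi(M_{-np},Z)=\chi(M_0,G^{-n}Z)>0$. So $M_{-np}$ maps non-trivially to each of them, and $Y\in\R_{\geq-np}$.

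(4) By (3) and descending induction on $j$, we may assume $Y\in\R_{\leq j+1}$. Using $G$, we may assume $0\leq j<p$. Among the extensions $W$ of $Y$ by a module filtered by $M_j$, choose one with $\dim\Hom(M_{j+1},W)$ minimal. Suppose that $\varphi\colon M_{j+1}\to W$ has image $Z\neq0$. Then $\mu(Z)\geq c_j$, so $\Ext^1(Z,M_j)\neq0$ by \ref{narrow}(2). Since $H$ is hereditary, there is an extension $W'$ of $W$ by $M_j$ that does not split over $Z$. If $\varphi$ lifts to $W'$, the lift has a strictly smaller kernel. Repeating this, we reach an extension $W''$ to which $\varphi$ does not lift. Then $\Hom(M_{j+1},W'')\to\Hom(M_{j+1},W)$ is injective and not surjective, a contradiction. Hence $W\in\R_{\leq j}$.
\end{proof}

\subsection{Hochschild cohomology}
We regard $\cH$ and its subcategories as small $k$-linear categories.

\begin{Lem}\label{tor}
Let $\cL\subset\W\subset\R$ be extension-closed additive subcategories, and let $Z,Y\in\md H$. Suppose that $\Ext^1(Z,\cL)=0$, and that there is an exact sequence $0\to L\to W\to Y\to0$ with $L\in\cL$ and $W\in\W$. Then composition gives an isomorphism
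\[ \Hom(Z,-)|_\W\lotimes_\W\Hom(-,Y)|_\W\simeq\Hom(Z,Y). \]
\end{Lem}
\begin{proof}
Call a contravariant $\W$-module \emph{effaceable} if each of its elements is killed by some surjection $W'\to Y'$ in $\W$ with kernel $L'\in\cL$. Such modules are closed under submodules and direct sums. The \emph{defect} of such a surjection is the cokernel of $\Hom(-,W')\to\Hom(-,Y')$. Taking pullbacks shows that it is effaceable. It has the projective resolution given by $L'\to W'\to Y'$, which $\Hom(Z,-)$ makes exact. So all its $\Tor$ groups with $\Hom(Z,-)$ vanish. Every effaceable module is a quotient of a sum of defects, hence has a resolution by such sums. So the same vanishing holds for all effaceable modules.

The cokernel of $\Hom(-,W)\to\Hom(-,Y)$ on $\W$ is effaceable, again by pullback. So the derived tensor product is the complex $\Hom(Z,L)\to\Hom(Z,W)$, which resolves $\Hom(Z,Y)$.
\end{proof}

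\begin{Thm}\label{HH}
We have $\HH^n(\cH,\Ext^1(-,G-))=0$ for all $n\geq1$.
\end{Thm}
\begin{proof}
By \eqref{serre} these groups are dual to $\HH_n(\cH,N)$, where $N=\Hom(\Phi-,-)$. Compute the latter using indecomposable objects. A non-zero chain involves non-zero maps $Y_0\to\cdots\to Y_n$ and $\Phi Y_n\to Y_0$. By \eqref{dir} all $Y_i$ are then regular. So we may replace $\cH$ by $\R$. This category is the filtered union of the $\W_{a,b}=\R_{\geq a}\cap\R_{\leq b}$ with $a\ll0$ and $b\geq a$. It is thus enough to show $\HH_n(\W_{a,b},N)=0$.

{\it Step 1: Reduction to $b=a$.}
Let $b>a$, $\W=\W_{a,b}$ and $\W'=\W_{a,b-1}$. Put $\cL=\W_{b-1,b-1}$. For $Y'\in\W$ we have $\Ext^1(\Phi Y',\cL)=D\Hom(\cL,GY')=0$. By \ref{window}(4), each $Y\in\W$ is a quotient of an object of $\W'$ with kernel in $\cL$. So \ref{tor} gives
\[ N(Y',Y)\simeq N(Y',-)|_{\W'}\lotimes_{\W'}\W(-,Y)|_{\W'}, \]
naturally in $Y,Y'\in\W$. Hochschild homology is invariant under cyclic permutation of derived tensor factors. Hence $\HH_\ast(\W,N)\simeq\HH_\ast(\W',N)$.

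{\it Step 2: The case $\W=\W_{a,a}$.}
For $Y,Y'\in\W$ we have $\Ext^1(\Phi Y',Y)=0$. We may assume $H=kQ$. The standard complex computing $\Hom$ and $\Ext^1$ of representations then gives an exact sequence of bimodules $0\to N\to N^0\to N^1\to0$. Each $N^i$ is a finite sum of bimodules
\[ (Y',Y)\mapsto\Hom(\Phi Y',I)\otimes_k\Hom(P,Y)=\Hom(Y',I')\otimes_k\Hom(P,Y), \]
with $P$ projective, $I$ injective and $I'=\Phi^{-1}I$ preinjective. The Hochschild homology of such a bimodule is $\Tor^\W_\ast(\Hom(P,-),\Hom(-,I'))$.

Applying \ref{embed} to $I'[-1]$ gives an exact sequence $0\to R_0\to R_1\to I'\to0$ with $R_0,R_1$ regular. As $a\ll0$, both lie in $\R_{\geq a}$. Apply \ref{window}(4) to $R_1$ and $j=a$. We obtain a surjection $W\to I'$ with $W$ and its kernel in $\W$. By \ref{tor} with $\cL=\W$, the higher $\Tor$ groups vanish. So $\HH_n(\W,N^i)=0$ for $n\geq1$, and the long exact sequence gives $\HH_n(\W,N)=0$.
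\end{proof}

\section{Proof of the main theorem in wild type}\label{proof}
We keep the setting of Section \ref{reg}. Let $\C=\D/G[1]$, with the triangulation of \cite[Theorem 1]{Ke05}. We first identify $\T$ with $\C$ as a category with suspension, and then compare the triangles.

\subsection{The category and its suspension}
\begin{Def}
An \emph{$\cH$-structure} on a triangulated category is a full, dense, cohomological functor $A\mapsto\bar A$ to $\cH$, together with a natural isomorphism $\overline{A[-1]}\simeq G\bar A$, satisfying the following.
\begin{enumerate}
\item The ideal $I$ of morphisms $f$ with $\bar f=0$ satisfies $I^2=0$.
\item The map $\e\colon I(A,B)\to\Ext^1(\bar A,G\bar B)$ is bijective. Here $\e(\delta)$ is the class of the short exact sequence induced by a triangle $B[-1]\to Z\to A\xrightarrow{\delta}B$.
\end{enumerate}
\end{Def}
The map $\e$ is linear and natural in $A$ and $B$, and $\e(\delta[-1])=-G\e(\delta)$.

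\begin{Lem}\label{str}
Both $\T$ and $\C$ have $\cH$-structures.
\end{Lem}
\begin{proof}
Composition gives a natural map $FA\otimes_HU\to F(A[-1])$. It is bijective for $A\in\add X$, and hence by (F3) whenever $A$ has no summand in $\add T[1]$. Call such an $A$ \emph{positive} if moreover $FA$ has no preinjective summand. Then $GFA\simeq F(A[-1])$, and $A[-1]$ is positive. Preinjective modules are killed by a power of $-\otimes_HU$. So for any $A$, the object $A[-n]$ is positive for $n\gg0$. Put $\bar A=G^{-n}F(A[-n])$ for $n\gg0$.

This functor is dense by (F2). It is cohomological, since a long exact sequence of modules without preinjective summands splits into short exact sequences of such modules, and these are exact in $\cH$. For positive $A$ and $B$, applying $\T(-,B)$ to the triangle in (F3) gives the universal coefficient sequence
\[ 0\to\Ext^1_H(FA,F(B[-1]))\to\T(A,B)\to\Hom_H(FA,FB)\to0. \]
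As usual, its first map is inverse to $\e$ up to sign. This gives fullness and (2). A map $\delta\in I(A,B)$ factors through $X_1[1]$. If $\delta'\in I(B,B')$ with $B'$ positive, then $\T(X[1],\delta')=GF\delta'=0$. Hence $\delta'\delta=0$.

Every object of $\C$ is isomorphic to one of $\cH$, and $\C(A,B)=\Hom(A,B)\oplus\Ext^1(A,GB)$ for $A,B\in\cH$. We take the projection to the first summand. It is cohomological as above, because $\C(H,A[-n])=G^nA$ for $n\gg0$. Condition (1) is clear, and (2) holds because $\D\to\C$ is a triangle functor.
\end{proof}

\begin{Prop}\label{equiv}
There are an equivalence $\Psi\colon\C\to\T$ and a natural isomorphism $\xi\colon\Psi\circ[1]\to[1]\circ\Psi$ which are compatible with the functors to $\cH$, their structure isomorphisms, and $\e$.
\end{Prop}
\begin{proof}
By \ref{str}, both categories are square-zero $k$-linear extensions of $\cH$ by the bimodule $\Ext^1(-,G-)$. Such extensions are classified by $\HH^2$, which vanishes by \ref{HH}. This gives $\Psi$.

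Choose isomorphisms $\xi_A\colon\Psi(A[1])\to(\Psi A)[1]$ lifting the identity of $G^{-1}\bar A$. The functors $f\mapsto\Psi(f[1])$ and $f\mapsto\xi^{-1}(\Psi f)[1]\xi$ agree modulo $I$. They agree on $I$, since $\e(\delta[-1])=-G\e(\delta)$ in both categories. So their difference is a derivation of $\cH$ with values in $\Ext^1(-,G-)$. It is inner by \ref{HH}. Thus $\xi$ becomes natural after each $\xi_A$ is multiplied by an automorphism in $1+I$.
\end{proof}

\subsection{The triangles}
We recall Heller's description of triangulations. Let $\C$ be any idempotent complete triangulated category whose suspension $\Sigma$ is an automorphism. Let $\K$ be the homotopy category of complexes over $\C$ that become exact under every $\C(Z,-)$. The functor $E\mapsto\operatorname{Im}\C(-,\partial^0)$ identifies $\K$ with the stable category of the Frobenius category $\md\C$. A triangle, distinguished or not, that becomes long exact under every $\C(Z,-)$ amounts to a pair $(E,p)$. Here $E\in\K$, and $p\colon\Sigma E\to E[3]$ is an isomorphism of complexes.

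\begin{Thm}[{\cite[16.4]{He}}]\label{heller}
The classes of triangles in $(\C,\Sigma)$ satisfying {\rm(TR1)--(TR3)} correspond bijectively to the natural isomorphisms $\delta\colon\Sigma\to[3]$ on $\K$ that anticommute with $[1]$. The class corresponding to $\delta$ consists of the $(E,p)$ such that $p$ represents $\delta_E$.
\end{Thm}

For $f\colon A\to B$ put $F_f=\operatorname{Im}\C(-,f)$. For another map $f'\colon A'\to B'$ we have
\begin{equation}\label{stable}
\underline{\Hom}(F_{f'},F_f)=\bigl(f\,\C(A',A)\cap\C(B',B)f'\bigr)\big/f\,\C(B',A)f'.
\end{equation}

We return to $\C=\D/G[1]$. Let $\Delta$ be its triangulation, and let $\Delta'$ be the one pulled back from $\T$ along $(\Psi,\xi)$. They have the same $\cH$-structure and the same map $\e$. Call a morphism $f$ \emph{good} if the $\Delta$-triangle on $f$ belongs to $\Delta'$. If one map of a $\Delta$-triangle is good, so are the other two.

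By \ref{heller} there is a natural endomorphism $z$ of the identity of $\underline{\md}\,\C$ such that $f$ is good if and only if $z$ vanishes at $F_f$. Represent this component by $z_f\colon A\to B$, using \eqref{stable}. We write $\Phi=[-d]$ on $\C$, which lifts $\Phi$ on $\cH$. By \ref{equiv} the category $\C$ is $d$-CY, so there are trace forms $\tr\colon\C(\Phi B,B)\to k$. For $u\colon\Phi B\to A$ with $f\circ u\circ\Phi f=0$, put
\[ \langle f,u\rangle=\tr(z_fu). \]
These $u$ form the orthogonal of $f\,\C(B,A)f$. So $f$ is good if and only if $\langle f,-\rangle=0$. For $a\colon A'\to A$ and $b\colon B\to B'$, naturality of $z$ gives $z_{fa}-z_fa\in f\,\C(B,A)fa$ and $z_{bf}-bz_f\in bf\,\C(B,A)f$. Therefore
\begin{align}
\langle f,au\rangle&=\langle fa,u\rangle&&\text{if }fau\circ\Phi f=0,\label{R1}\\
\langle f,u\circ\Phi b\rangle&=\langle bf,u\rangle&&\text{if }fu\circ\Phi(bf)=0.\label{R2}
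\end{align}

\begin{Lem}\label{pure}
Every morphism in $I$ is good. Consequently $\langle f,u\rangle=0$ if $fu\in I$ or $u\circ\Phi f\in I$.
\end{Lem}
\begin{proof}
Let $\delta\in I(A,B)$. Take triangles $B[-1]\xrightarrow{i}Z\xrightarrow{p}A\xrightarrow{\delta}B$ in $\Delta$ and $(i',p',\delta)$ in $\Delta'$. They induce equivalent extensions in $\cH$, so we may assume that they have the same objects and that $i'-i,\ p'-p\in I$. Since $\bar i$ is a monomorphism and $\cH$ is hereditary, $i'=(1+\gamma)i$ for some $\gamma\in I$. So we may assume $i'=i$. Then $(p'-p)i=0$, and the exact sequence of $\Ext^1(-,G\bar A)$ gives $p'=(1+\gamma')p$ with $\gamma'\in I$. As $\delta\gamma'=0$, the two triangles are isomorphic.

For the second claim, use $\langle f,u\rangle=\langle fu,1\rangle$ and $\langle f,u\rangle=\langle\Phi^{-1}u\circ f,1\rangle$. These follow from \eqref{R1} and \eqref{R2}.
\end{proof}

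From now on $A\xrightarrow{f}B\to C\to A[1]$ is a $\Delta$-triangle, and $K$, $J$, $Q$ are the kernel, image and cokernel of $\bar f$. There is an exact sequence $0\to Q\to\bar C\to G^{-1}K\to0$. Rotating the triangle backwards replaces $(K,J,Q)$ by $(GQ,K,J)$.

\begin{Lem}\label{term}
If $\Hom(K,GQ)=0$ and $\Hom(Q,J)=0$, then $f$ is good.
\end{Lem}
\begin{proof}
By \eqref{serre} the assumptions say that $\Ext^1(\Phi Q,K)=0$ and $\Ext^1(\Phi J,GQ)=0$. Let $fu\circ\Phi f=0$. Then $\bar u$ restricts to a map $\Phi J\to K$, which extends to $\Phi\bar B\to K$ by the first vanishing. Lift this extension to $u'\colon\Phi B\to A$. Then $fu'\in I$ and $(u-u')\circ\Phi f\in I$. By the second vanishing, the composite
\[ \Ext^1(\Phi\bar B,G\bar A)\to\Ext^1(\Phi J,GJ)\to\Ext^1(\Phi J,G\bar B) \]
is surjective. So after changing $u'$ by an element of $I$, the class $\e(fu')$ vanishes on $\Phi J$. Then $fu'\circ\Phi f=0$, and $\langle f,u\rangle=\langle f,u'\rangle+\langle f,u-u'\rangle=0$ by \ref{pure}.
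\end{proof}

\begin{Lem}\label{regular}
If $\bar A$, $\bar B$, $\bar C$ are regular, then $f$ is good.
\end{Lem}
\begin{proof}
The objects $K,J,Q$ are regular, being quotients of regular objects. Choose integers $x,e_0,e_1,e_2$ with
\begin{equation}\label{state}
\bar B\in\R_{\leq x+1},\quad Q\in\R_{\leq x+2},\quad K\in\R_{\geq x+e_0},\quad J\in\R_{\geq x+1+e_1},\quad Q\in\R_{\geq x+2+e_2}.
\end{equation}
By \ref{window}(4) there is $a\colon A'\to A$ such that $\bar A'\in\R_{\leq x}$ and $\bar a$ is an epimorphism with kernel $L\in\R_{\geq x}$. Since $\Ext^1(\Phi\bar B,L)=D\Hom(L,G\bar B)=0$, the map $\Hom(\Phi\bar B,\bar a)$ is surjective. So is $\Ext^1(\Phi\bar B,G\bar a)$, and therefore so is $\C(\Phi B,a)$. By \eqref{R1}, $f$ is good if $fa$ is.

The map $\overline{fa}$ has image $J$ and cokernel $Q$, and its kernel $K'$ is an extension of $K$ by $L$. Rotate the triangle on $fa$ backwards. We get a triangle with regular terms whose first map has target $A'$ and associated triple $(GQ,K',J)$. It satisfies \eqref{state} with
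\[ (x-1;\ e_2+1,\ \min(e_0,0),\ e_1)\quad\text{in place of}\quad(x;\ e_0,e_1,e_2). \]
After finitely many repetitions we reach $(e_0,e_1,e_2)=(1,0,0)$. Then $K\in\R_{\geq x+1}$ and $GQ\in\R_{\leq x}$, while $Q\in\R_{\geq x+2}$ and $J\in\R_{\leq x+1}$. So \ref{term} applies.
\end{proof}

\begin{Prop}\label{unique}
Every morphism is good, that is, $\Delta=\Delta'$.
\end{Prop}
\begin{proof}
For $Y\in\cH$ let $\lo Y$ and $\hi Y$ be the least and the greatest $j$ such that $Y$ has a non-zero summand in $\add G^jP_0$. They are $+\infty$ and $-\infty$ if $Y$ is regular. By \eqref{dir}, the condition $\lo Y\geq j$ is preserved by quotients and extensions. Put
\[ n=\min(3\lo K,\ 3\lo J+1,\ 3\lo Q+2),\qquad N=\max(3\hi\bar A,\ 3\hi\bar B+1,\ 3\hi\bar C+2). \]
Rotating backwards increases both $n$ and $N$ by $1$. If some term of the triangle is not regular, then $n$ and $N$ are finite and $N-n\geq-1$. We argue by induction on $N-n$, the case of regular terms being \ref{regular}.

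After rotating we may assume $n=3m$ with $m=\lo K$. Then $\lo J\geq m$. Write $K=K'\oplus P$ with $P\in\add G^mP_0$ and $\lo K'>m$. Let $fu\circ\Phi f=0$, and put $v=u\circ\Phi f$. The image of $\bar v$ is a quotient of $\Phi J$ contained in $K$. As $\lo\Phi J>m$, it lies in $K'$.

Let $\kappa$ be a lift to $\C$ of the inclusion $K'\to\bar A$, and let $A\to Y$ be the map to the cone of $(v\ \kappa)$. Compose it with a lift of an embedding of $\bar Y$ into a regular object (\ref{embed}). We obtain $r\colon A\to R$ with $\bar R$ regular, $rv=0$ and $\ker\bar r=K'$. Put $f'=\binom fr\colon A\to B\oplus R$, and let $b\colon B\oplus R\to B$ be the projection. Since $f'v=0$, \eqref{R2} gives $\langle f,u\rangle=\langle f',u\circ\Phi b\rangle$. So it suffices to show that $N-n$ is smaller for $f'$ than for $f$.

The kernel of $\bar f'$ is $K'$, and its image is an extension of $J$ by $P$. Its cokernel is an extension of $Q$ by a quotient $R'$ of $\bar R$, which is regular. Hence $n$ increases strictly. Let $C'$ be the cone of $f'$. A morphism of triangles extending $(1,b)$ gives an exact sequence
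\[ 0\to R'\to\bar C'\to\bar C\to G^{-1}P\to0. \]
Write $\bar C=C_\R\oplus C_\cP$ with $C_\R\in\R$ and $C_\cP\in\cP$. Since $\Hom(\R,\cP)=0$, a summand of $\bar C'$ in $\cP$ is a summand of the kernel of $C_\cP\to G^{-1}P$. So $\hi\bar C'\leq\hi\bar C$ by \eqref{dir}, and $N$ does not increase.
\end{proof}

By \ref{unique}, the pair $(\Psi,\xi)$ of \ref{equiv} is a triangle functor. We have proved \ref{main}(a).

\begin{Thm}\label{wild}
Let $k$ be algebraically closed and let $H$ be hereditary with wild components. Then $\T$ is triangle equivalent to $\D^b(\md H)/-\lotimes_HU[1]$. In particular $\T$ is algebraic.
\end{Thm}

\subsection{Corollaries}
The recognition theorems of \cite{KR,KMV} now hold in wild type for all triangulated categories.

\begin{Cor}\label{cor}
Let $k$ be algebraically closed, and let $\T$ be a $d$-CY triangulated category with a $d$-cluster tilting object $T$.
\begin{enumerate}
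\item Suppose that $\End_\T(T)=kQ$ for a connected wild acyclic quiver $Q$, and that $\T(T,T[-i])=0$ for $0<i<d/2$. Then $\T\simeq\D^b(\md kQ)/\tau^{-1}[d-1]$.
\item Suppose that $d=2n+1\geq3$, $\End_\T(T)=k$, $\T(T,T[-i])=0$ for $0<i<n$, and $m=\dim\T(T,T[-n])\geq3$. Then $\T\simeq\D^b(\md kQ_m)/\tau^{-1/2}[n]$ for the $m$-Kronecker quiver $Q_m$.
\end{enumerate}
\end{Cor}
\begin{proof}
By \cite[1.3]{Ha1}, $H$ is a product of copies of $kQ$, respectively of $kQ_m$. So $\T$ is algebraic by \ref{wild}, and \cite[1.4]{Ha1} gives the equivalences.
\end{proof}

\section{Non-algebraic triangulations in tame type}
In this section we prove \ref{iexotic}. Let $k$ be algebraically closed of characteristic $2$, so that there are no signs. We write $\Sigma$ for the suspension and $[1]$ for the shift of complexes.

Let $\C=\D^b(\operatorname{coh}\mathbb P^1)/\omega^{-1}[1]$ be the cluster category of the Kronecker quiver, with its triangulation $\Delta$. It is the thick subcategory generated by $\A$ and $\A(1)$ in the derived category of the sheaf of commutative dg algebras $\A=\bigoplus_{n\in\Z}\omega^{-n}[n]$. A vector field $s\in H^0(\omega^{-1})$ is a section of $\A$ of degree $-1$. It gives a natural transformation $s\colon\Sigma\to1$ commuting with $\Sigma$. We fix $s$, to be specified later.

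\subsection{Twisting the Serre trace}
A \emph{trace} on an algebra is a linear form vanishing on commutators.

\begin{Lem}\label{twist}
Let $t$ be a trace on a finite dimensional $k$-algebra $R$, and let $\varphi\colon k\to k$ be additive. For $w\in R$ let $e_c(w)\in k[w]$ be the spectral idempotent of the eigenvalue $c$. Then $t^\varphi(w)=\sum_{c\neq0}c\,\varphi\bigl(t(e_c(w))\bigr)$ is a trace on $R$.
\end{Lem}
\begin{proof}
For each simple $R$-module $L$ choose a corresponding primitive idempotent $e_L$. Any idempotent $e$ satisfies $t(e)=\sum_L\dim(Le)\,t(e_L)$. Hence $t^\varphi(w)=\sum_L\varphi(t(e_L))\tr_L(w)$.
\end{proof}

Let $\K$ and $\delta$ be as in \ref{heller}, and let $\tr\colon\C(A,\Sigma^2A)\to k$ be the CY trace forms. Put $S=\Sigma^2[-1]$ on $\K$. For a chain map $w\colon E\to SE$ define $\Tr(w)=\tr(w^{i+1}\partial^i)$. This is independent of $i$ and of the homotopy class of $w$, and it satisfies $\Tr(\beta\alpha)=\Tr(S\alpha\circ\beta)$.

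The resulting pairing of $\K(E,E')$ with $\K(E',SE)$ is perfect. Indeed, by \eqref{stable} the first space consists of the $y\colon E^0\to E'^1$ with $y\partial=0=\partial y$, modulo the maps $\partial h\partial$. The second consists of the $w^1\colon E'^1\to\Sigma^2E^0$ with $\partial w^1\partial=0$, modulo the maps $\partial h+h'\partial$. These two subquotients are dual under $\tr$. Thus $S$ is a Serre functor of $\K$, and $\Tr(Sw)=\Tr(w)$.

The composite
\[ \iota\colon S^3E=\Sigma^6E[-3]\xrightarrow{\ \delta\ }\Sigma^5E\xrightarrow{\ s^5\ }E \]
is natural and commutes with $\Sigma$ and $[1]$. Let $R(E)$ be the quotient of the algebra $\bigoplus_{n\geq0}\K(E,S^nE)$ by the ideal spanned by the $a-\iota a$, for $a$ of degree at least $3$. It is a finite dimensional $\Z/3$-graded algebra with components $\K(E,S^nE)$, $n=0,1,2$. Let $t$ be $\Tr$ in degree $1$ and zero in the other degrees. By the above formulas $t$ is a trace on $R(E)$.

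Fix an additive map $\varphi\colon k\to k$. By \ref{twist} and Serre duality there is a unique $z_E\in\End_\K(E)$ with
\[ \Tr(wz_E)=t^\varphi(w)\qquad\text{for all }w\in\K(E,SE). \]

\begin{Lem}
The family $1+z$ is a natural automorphism of the identity of $\K$, commuting with $[1]$.
\end{Lem}
\begin{proof}
Naturality follows from the trace property of $t^\varphi$ on $R(E\oplus E')$. The shift induces an isomorphism $R(E)\simeq R(E[1])$ preserving $t$, so $z$ commutes with $[1]$.

It remains to see that $z_E$ is not invertible when $E$ is indecomposable. A radical map $E\to SE$ is nilpotent in $R(E)$, so $t^\varphi$ kills it. If $z_E$ is invertible, then $\Tr$ kills all such maps, and so they are zero. By Serre duality every non-zero map from $E$ is then a split monomorphism. Let $N$ be the indecomposable non-projective $\C$-module corresponding to $E$. Its surjection onto a simple module is stably non-zero, so $N$ is simple. The same applies to $\Omega N$. So some representable functor has length $2$. This is absurd, because every non-zero object of $\C$ receives non-zero maps from $\A(-n)$ for all $n\gg0$.
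\end{proof}

By \ref{heller}, the isomorphism $\delta\circ\Sigma(1+z)$ defines a class $\Delta_\varphi$ satisfying (TR1)--(TR3).

\begin{Prop}\label{oct}
The class $\Delta_\varphi$ satisfies the octahedral axiom.
\end{Prop}
\begin{proof}
We check Neeman's equivalent axiom \cite{Ne}: a commutative square between the first maps of two distinguished triangles extends to a morphism of triangles whose mapping cone is distinguished. It is enough to do this for one choice of triangles on the two given maps.

Since $\Delta$ satisfies this axiom, the square extends to a morphism $m\colon(E,p)\to(E',p')$ of $\Delta$-triangles whose cone $(K,p_K)$ is in $\Delta$. The square consists of $m^0$ and $m^1$. We have a termwise split sequence $0\to E'\xrightarrow{i}K\xrightarrow{q}E[1]\to0$. Call a chain map $K\to S^nK$ \emph{triangular} if it takes $E'$ to $S^nE'$.

{\it Step 1: If $w\colon K\to SK$ is triangular with diagonal entries $w',w''$, then $t^\varphi(w)=t^\varphi(w')+t^\varphi(w'')$.}
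The same formula holds for $\Tr$, by its definition. The map $\delta_K$ is represented by the diagonal map $p_K$. So each power of $w$ in $R(K)$ has a triangular representative whose diagonal entries represent the powers of $w'$ and $w''$. Hence $t(w^n)=t(w'^n)+t(w''^n)$ for all $n$. The spectral idempotents of $w,w',w''$ for an eigenvalue $c$ are the values of a single polynomial. So $t(e_c(w))=t(e_c(w'))+t(e_c(w''))$, and the claim follows from the additivity of $\varphi$.

{\it Step 2: The map $1+z_K$ is represented by a triangular automorphism whose diagonal entries represent $1+z_{E'}$ and $1+z_{E[1]}$.}
Each triangle is the sum of a contractible one and one with radical maps. So we can represent $1+z_{E'}$ and $1+z_E$ by automorphisms $\zeta'$ and $\zeta$ of complexes. As $\zeta'm$ is homotopic to $m\zeta$, there is a triangular automorphism $\zeta_K$ with diagonal entries $\zeta'$ and $\zeta[1]$.

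Let $w\in\K(K,SK)$ satisfy $Sq\circ w\circ i=0$. Then $w$ has a triangular representative, and Step 1 gives
\[ \Tr(w\zeta_K)=\Tr(w'\zeta')+\Tr(w''\zeta[1])=\Tr(w)+t^\varphi(w)=\Tr(w(1+z_K)). \]
These $w$ form the orthogonal of $i\,\K(E[1],E')\,q$. So $\zeta_K$ represents $1+z_K$ after its off-diagonal entry is changed.

{\it Step 3: The conclusion.}
We now have a termwise split exact sequence
\[ 0\to(E',p'\circ\Sigma\zeta')\to(K,p_K\circ\Sigma\zeta_K)\to(E,p\circ\Sigma\zeta)[1]\to0 \]
of $\Delta_\varphi$-triangles. Take the standard splitting of $K$ in degrees $-1,0,1$, and extend it periodically with respect to the new isomorphisms. This exhibits the middle term as the cone of a morphism of triangles $(E,p\circ\Sigma\zeta)\to(E',p'\circ\Sigma\zeta')$, whose components in degrees $0$ and $1$ are still $m^0$ and $m^1$.
\end{proof}

\subsection{Distinguishing the triangulations}
On the affine line with coordinate $x$, the vector field $\partial_x$ trivializes $\omega^{-1}$. It identifies dg $\A$-modules with differential $k[x]$-modules, and $\Sigma$ with the identity. Let $M\in\C$ be the object supported at $0$ given by $k[x]^2$ with differential $x^2e_{12}$, where the $e_{ij}$ are the matrix units. Then
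\[ \Lambda:=\End_\C(M)=k[x,y]/(x^2,y^2),\qquad y=e_{12}. \]
We view $\tr$ as a non-degenerate form on $\Lambda$, so $\tr(xy)\neq0$. Choose $\epsilon\in k$ with $\gamma:=\tr(y)+\epsilon\tr(xy)\neq0$, and take $s=(1+\epsilon x)\partial_x$.

\begin{Lem}\label{tri}
For $a\in k^\times$ and $f=x+ay$, the triangle $M\xrightarrow{f}M\xrightarrow{f}M\xrightarrow{a^{-1}f}M$ is in $\Delta$.
\end{Lem}
\begin{proof}
Put $h=e_{21}$. Then $\partial h+h\partial=x^2=f^2$ and $fh+hf=a$. Hence $\psi=(f\ \ h)\colon\operatorname{cone}f\to M$ and $\psi'=\binom hf\colon M\to\operatorname{cone}f$ are chain maps, and $\psi\psi'=a$. Both objects have $2$-dimensional homology, so $\psi$ is an isomorphism in $\C$. It restricts to $f$ on the first copy of $M$. Finally, $(h\ \ 0)$ is a homotopy between $f\psi$ and $a$ times the projection to the second copy.
\end{proof}

\begin{Thm}\label{exotic}
As $\varphi$ runs over the $\mathbb F_4$-linear maps $k\to k$, the triangulated categories $(\C,\Sigma,\Delta_\varphi)$ fall into $2^{|k|}$ equivalence classes. Each is $2$-CY and has a cluster tilting object whose endomorphism algebra is the Kronecker algebra. Exactly one class is algebraic.
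\end{Thm}
\begin{proof}
They are triangulated by \ref{oct}. The CY property and the cluster tilting object depend only on $(\C,\Sigma)$. We have $\Delta_0=\Delta$, and all the algebraic ones are equivalent by \ref{known}.

Let $E_a$ be the complex with all terms $M$ and all differentials $x+ay$. By \ref{tri}, $\delta$ acts on $E_a$ as the scalar $a$, so $\iota=a(1+\epsilon x)^5$. Let $w\colon E_a\to SE_a$ have all components $1+\epsilon x$. In $R(E_a)$ we have $w^3=a(1+\epsilon x)^8=a$. So $e_c(w)=1+w/c+w^2/c^2$ for $c^3=a$, and $t(e_c(w))=\Tr(w)/c$. Moreover $\Tr(w)=\tr(x)+a\gamma$. As $\varphi$ is $\mathbb F_4$-linear, the three cube roots of $a$ contribute equally to $t^\varphi(w)$. Thus
\[ \Tr(wz_{E_a})=c\,\varphi\Bigl(\frac{\tr(x)+\gamma c^3}{c}\Bigr)\qquad(c^3=a). \]
As $c$ varies, the argument of $\varphi$ takes all but finitely many values in $k$. So the elements $z_{E_a}$ determine $\varphi$. They are in turn determined by the set
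\[ \Xi_\varphi=\{(f,g,h)\in\Lambda^3\mid M\xrightarrow{f}M\xrightarrow{g}M\xrightarrow{h}M=\Sigma M\text{ is in }\Delta_\varphi\}. \]
Hence the $2^{|k|}$ maps $\varphi$ give distinct sets $\Xi_\varphi$.

Fix $\varphi_0$. If $\Delta_\varphi$ is equivalent to $\Delta_{\varphi_0}$, then $\Xi_\varphi$ can be read off from $\Delta_{\varphi_0}$ once we know an object $M'$, an isomorphism of $k$-algebras $\Lambda\simeq\End_\C(M')$, and an isomorphism $\Sigma M'\simeq M'$. Up to isomorphism there are only $|k|$ such data. So each equivalence class contains at most $|k|$ of the maps $\varphi$, and there are $2^{|k|}$ classes.
\end{proof}

\end{document}
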